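\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\E{{\mathbb E}}
\newcommand\A{{\mathbb A}}
\newcommand\CC{{\mathcal C}}
\newcommand\DD{{\mathcal D}}
\newcommand\FF{{\mathcal F}}
\newcommand\HH{{\mathcal H}}
\newcommand\JJ{{\mathcal J}}
\newcommand\LL{{\mathcal L}}
\newcommand\NN{{\mathcal N}}
\newcommand\RR{{\mathcal R}}
\newcommand\Sv{{\mathcal S}}
\newcommand\TT{{\mathcal T}}
\newcommand\eps{\varepsilon}
\newcommand\dd{\mathrm{d}}
\newcommand\one{\mathbf{1}}
\newcommand\step[1]{\par\smallskip\noindent{\sl #1}\ }

\begin{document}

\title{Global Landau damping and the onset of synchrony\\ in time elapsed neuron network models}
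\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study time elapsed models for a network of neurons with distributed refractory periods, at any level of noise, including none. We prove that the network desynchronizes when its connectivity is at most $c\,(V+\Delta)$, where $V$ is the variance of the interspike interval of an isolated neuron and $\Delta$ measures the heterogeneity. The initial data need be neither small nor smooth, and $c$ does not depend on the noise. The result thus holds for deterministic neurons, for which there is no spectral gap, and is then a global nonlinear Landau damping theorem. Conversely, under a locking condition on the delay distribution, synchronous volleys persist forever when a small connectivity is large compared with the noise variance and the heterogeneity. The threshold therefore has the optimal order. The proof of relaxation combines the entropy with a functional which counts the crossings of spike trains.
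\end{abstract}

\noindent\textbf{Keywords.} Neuron networks, time elapsed dynamics, heterogeneity, Landau damping, synchronization, entropy.

\smallskip
\noindent\textbf{AMS Subject Classification.} 35B40, 35Q92, 60K05, 92B20.

\tableofcontents

\section{Introduction}

A neuron which has just discharged stays silent for a while, and then becomes more and more likely to discharge again. Time elapsed models \cite{Ge,PPS1,PPS2} keep only this feature of the cell, and couple the neurons through the activity of the whole network. The basic question about them is whether the neurons end up firing asynchronously or in volleys. Two effects work against synchrony: each neuron is noisy, and different neurons have different periods. The theory of the weak connectivity regime, as developed by Mischler and Weng \cite{MW} among others, exploits the first effect. In this paper we show that the second one is enough, and we determine the order of the connectivity at which the two together are overcome.

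Each neuron carries a fixed parameter $\omega$, its refractory period, which is distributed according to a probability measure $g$. Let $f(t,\omega,\cdot)$ be the law at time $t$ of the time $x\ge0$ elapsed since the last discharge of a neuron of type $\omega$. The model is
\begin{subequations}\label{ASM}
\begin{align}
&\partial_tf+\partial_xf+a(x-\omega,\eps m(t))f=0,\qquad f(0)=f_0,\\
&f(t,\omega,0)=p_\omega(t):=\int_0^\infty a(x-\omega,\eps m(t))f\,\dd x,\\
&m=b*p,\qquad p(t):=\int p_\omega(t)\,g(\dd\omega)\quad(t\ge0).
\end{align}
\end{subequations}
Here $a$ is the firing rate, $\eps>0$ the connectivity, $b$ the delay distribution and $m$ the network activity. The data are $f_0$ and the history $p|_{(-\infty,0)}$. The latter is any nonnegative measure with mass at most $1$ on each interval $[t,t+1)$. When $g$ is a Dirac mass, \eqref{ASM} is the equation with delay of \cite{PPS1,MW}. Distributed refractory periods were considered by Kang, Perthame and Salort \cite{KPS}.

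\smallskip
We fix a number $L>2$ once and for all. The activity may both shift and rescale the firing rate:
\begin{equation}\label{hyp:a}
a(x,\mu)=\gamma(y,\mu)\,h(y),\qquad y=x-\sigma(\mu).
\end{equation}
On the profile $h$ we only assume that
\begin{equation}\label{hyp:h}
h:\R\to[0,\infty]\ \hbox{ is nondecreasing},\quad h=0\hbox{ on }(-\infty,0),\quad h(L)\ge1/L.
\end{equation}
The functions $\sigma$ and $\gamma>0$ are continuous, of class $C^2$ in $\mu$, and
\begin{equation}\label{hyp:s}
\sigma(0)=0,\quad\gamma(\cdot,0)=1,\quad|\partial_\mu^j\sigma|+|\partial_\mu^j\gamma|\le L\quad(j=1,2,\ |\mu|\le1).
\end{equation}
No sign is imposed, so the network may be excitatory or inhibitory. Finally, $b$ is a probability density which vanishes on $\R_-$, and
\begin{equation}\label{hyp:b}
\hbox{supp}\,g\subset J:=[2,L],\qquad b\in W^{3,1}(\R),\qquad\sum_{j=0}^3\int_0^\infty(1+t)|b^{(j)}|\,\dd t\le L.
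\end{equation}
The number $2$ merely fixes the unit of time.

This class contains the step function rates of \cite{PPS1,PPS2}, the rates $\gamma(\mu)h(x)$ of \cite{TCPS}, and unbounded escape rates. It also contains the \emph{noise-free} neuron $h=\infty\cdot\one_{y>0}$, which fires exactly when $x=\omega+\sigma(\eps m(t))$. To cover all these cases we understand \eqref{ASM} in the mild sense. A neuron which fires at time $t'$ is still silent at time $t$ with probability
\begin{equation}\label{eq:surv}
\Sv_\omega(t|t'):=\exp\Big(-\int_{t'}^ta(s-t'-\omega,\eps m(s))\,\dd s\Big),
\end{equation}
$p_\omega$ is the mean measure of its spikes, and $f$ is the law of its age. We first record an elementary fact.

\begin{proposition}\label{prop:SS}
Assume \eqref{hyp:a}--\eqref{hyp:b}. There is $\eps_0=\eps_0(L)>0$ such that for $\eps\le\eps_0$, equation \eqref{ASM} has a global solution for all data, and has exactly one steady state $(F_\eps,M_\eps)$.
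\end{proposition}

We now quantify the two sources of disorder. Set $\HH(y):=\int_0^yh$, let $Y$ be a random waiting time with survival function $e^{-\HH}$, and define
$$
\bar Y:=\E Y,\qquad V:=\E(Y-\bar Y)^2.
$$
An isolated neuron has interspike intervals $\omega+Y$, so $V$ measures the noise. Let $\A$ be the Wiener algebra, with norm $\|\varphi\|_\A:=\frac1{2\pi}\int|\hat\varphi|\ge\|\varphi\|_\infty$. It contains $H^1(\R)$. We measure the heterogeneity by
$$
\Delta:=1/\|g\|_\A\ \hbox{ if $g$ has a density in $\A$},\qquad\Delta:=0\ \hbox{ otherwise}.
$$
Under dilations of $g$, the number $\Delta$ is proportional to the width of $g$.

We call the data \emph{admissible} if $h$ is bounded, in which case each $f_0(\omega,\cdot)$ may be any probability measure, or if
\begin{equation}\label{hyp:f0}
f_0(\omega,x)\le K_0\exp\big(-\tfrac12\HH(x-\omega-\sigma(\eps m(0)))\big)\quad\hbox{for some }K_0<\infty.
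\end{equation}
For noise-free neurons, \eqref{hyp:f0} says that $f_0$ is bounded and that no neuron starts beyond its threshold. Our main result is the following.

\begin{theorem}\label{th:MR}
Assume \eqref{hyp:a}--\eqref{hyp:b}. There is $c_0>0$, depending only on $L$, such that if
$$
0<\eps\le c_0\,(V+\Delta),
$$
then every solution with admissible data satisfies
$$
\int_0^\infty|m(t)-M_\eps|^2\,\dd t<\infty,\qquad m(t)\to M_\eps,\qquad f(t)\rightharpoonup F_\eps\quad\hbox{as }t\to\infty.
$$
The last limit is the narrow convergence of the probability measures $f(t,\omega,\dd x)\,g(\dd\omega)$ on $J\times\R_+$.
\end{theorem}

The constant $c_0$ depends neither on the profile $h$ nor on the size of the data. When $V=0$ no neuron ever forgets its initial state, and the network relaxes by phase mixing alone. Strong convergence of $f$ then fails even for uncoupled neurons.

\smallskip
Our second result concerns the other side of the threshold. Fix a period $T\ge2$ and set
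$$
B(x):=\sum_{k\in\Z}b(x+kT),\qquad\Gamma(x):=\sigma'(0)\big(B(x)-B(0)\big),
$$
as well as $\Delta^*:=\int|\omega+\bar Y-T|\,g(\dd\omega)$. We assume the locking condition
\begin{equation}\label{hyp:lock}
\Gamma\hbox{ has exactly two zeros $0$ and $x_*$ in }[0,T),\qquad\Gamma'(0)<0<\Gamma'(x_*).
\end{equation}
It holds when $B$ has two critical points per period and $\sigma'(0)B'(0)<0$. For an excitatory network this last inequality says that the input is rising when a volley is fired. If $\sigma'(0)\ne0$, an example is $b(t)=T^{-1}\chi(t)(1\pm\frac12\sin(2\pi t/T))$ with the appropriate sign, where $0\le\chi\in C_c^\infty(0,\infty)$ and $\sum_k\chi(\cdot+kT)=1$.

\begin{theorem}\label{th:lock}
Assume \eqref{hyp:a}--\eqref{hyp:b}, \eqref{hyp:lock} and $\E(Y-\bar Y)^4\le LV^2$. For every $\rho>0$ there are $\eps_1,c_1>0$, depending only on $\rho,L,T,b,\sigma'(0)$, with the following property. Suppose that
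$$
0<\eps\le\eps_1,\qquad V+\Delta^*\le c_1\eps,
$$
and that the data are close to volleys fired at the times $t_n:=-1+nT$, $n\le0$, in the sense that
\begin{equation}\label{hyp:sync}
\Big\|b*(p\one_{t<0})-\sum_{n\le0}b(\cdot-t_n)\Big\|_{W^{1,\infty}(\R)}\le c_1,\quad\iint_{|x-1|>c_1}f_0(\omega,\dd x)g(\dd\omega)\le c_1.
\end{equation}
Then for every solution there are times $t_n$, $n\ge1$, with $|t_n-t_{n-1}-T|\le2L^2\eps$, such that
$$
p([t_n-\rho,t_n+\rho])\ge1-\rho,\qquad\sup_{|x|\le T}|m(t_n+x)-B(x)|\le\rho,\qquad\forall\,n\ge1.
$$
\end{theorem}

Since $B$ is not constant, these solutions oscillate forever with an amplitude of order one. Some of the data satisfying \eqref{hyp:sync} are admissible, for instance those where $f_0(\omega,\cdot)$ is uniform on $[1-c_1,1+c_1]$. The two theorems therefore locate the end of the weak connectivity regime up to a constant factor.

\begin{corollary}\label{cor}
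Fix $\sigma,\gamma,b$ as above and $T\in(2,L)$ such that \eqref{hyp:lock} holds. Fix a profile $h_1$ satisfying \eqref{hyp:h} with positive variance, and a compactly supported probability density $g_1\in H^1(\R)$. Let $h=\lambda h_1(\lambda\,\cdot)$, and let $g$ be the image of $g_1$ under $x\mapsto T-\bar Y+\theta x$. There are $c,C,\eps_1>0$ such that, for all $\lambda\le\infty$ large and $\theta\ge0$ small:
\begin{itemize}
\item if $0<\eps\le c\,(\lambda^{-2}+\theta)$, all solutions with admissible data relax to the steady state;
\item if $C\,(\lambda^{-2}+\theta)<\eps\le\eps_1$, all solutions starting near synchrony remain near synchrony.
\end{itemize}
\end{corollary}

Here $\lambda=\infty$ stands for the noise-free neuron. To obtain the corollary, note that $V$ is proportional to $\lambda^{-2}$, that $\Delta$ and $\Delta^*$ are proportional to $\theta$, and that the fourth moment condition holds for all $\lambda$ after enlarging $L$.

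\smallskip
Relaxation at weak connectivity was proved by Pakdaman, Perthame and Salort \cite{PPS1,PPS2}, then by semigroup methods in \cite{MW,MQW} and by Doeblin's method in \cite{CY}. These proofs perturb the exponential mixing of a single neuron, which disappears with the noise. Conditions for the desynchronization of heterogeneous networks are given in \cite{KPS}. Inhibitory networks without delay are treated at any connectivity in \cite{PRS}, and local stability with delay in \cite{CCT}. We refer to \cite{CR} for a survey. To our knowledge, no earlier relaxation theorem for \eqref{ASM} has a threshold which survives the vanishing noise limit. On the other hand, we need an absolute refractory period and a smoother kernel $b$ than \cite{MW,MQW}, and we do not obtain their exponential rate.

The stabilizing roles of noise and heterogeneity are well known from linear analysis and simulation \cite{AV,Ge,NHMM}. For phase oscillators, the analogy with Landau damping goes back to \cite{SMM}, and nonlinear damping of small smooth perturbations was proved in \cite{FGG,Di}. The result closest to Theorem~\ref{th:MR} is Dietert's global theorem for the Kuramoto model \cite[Theorem~1]{Di}, whose threshold is also expressed through $\int|\hat g|$. Its proof uses a skew-Hermitian structure in Fourier variables which comes from the sinusoidal coupling. In \eqref{ASM} all harmonics interact, and the noise itself depends on the activity.

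The criterion of a rising input is the locking theorem of Gerstner, van Hemmen and Cowan \cite{GHC}; see \cite{Ch} for weak heterogeneity and \cite{GT} for finite noisy networks. Rigorous oscillations in the time elapsed model include the special periodic solutions of \cite{PPS2,TCPS} and the large delay limit of \cite{PRS}. A Hopf bifurcation is obtained for a related model in \cite{CTV}. In Theorem~\ref{th:lock} neurons keep escaping from the volley, and the point is to show that they are recaptured, uniformly in time.

\smallskip
Let us describe the proof of Theorem~\ref{th:MR}. We treat the activity as an arbitrary input and show that the map from input to output has a bounded gain in $L^2$ type norms. For two spike densities, consider
\begin{equation}\label{def:Om}
\Omega(f_1,f_2):=\frac12\iint\hbox{sign}(t-t')f_1(t)f_2(t')\,\dd t\,\dd t'.
\end{equation}
A common input does not change the order of the spikes of two identical noise-free neurons, and so it leaves $\Omega$ invariant. A difference of refractory periods changes $\Omega$ by $\omega-\omega'$ times a positive definite form. Dividing by $\omega-\omega'$ gives a coercive quantity, at the price of a Hilbert transform in $\omega$. The crossings due to the noise are controlled by the entropy dissipation, uniformly in $h$. That dissipation is in turn bounded by an expression which is \emph{linear} in the solution. It can thus be averaged in $\omega$, and the estimate closes. The functional $\Omega$ is in the spirit of the interaction functionals of Glimm \cite{Gl} and Bony \cite{Bo}. Lemma~\ref{lem:HLS} is a non-sharp relative of the logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL}. Entropy identities have been used for the Kuramoto model in \cite{BCM}.

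\smallskip
In Section~\ref{sec:given} we describe a neuron with a given input and prove Proposition~\ref{prop:SS}. Section~\ref{sec:gain} contains the input-output estimate. Theorem~\ref{th:MR} is deduced from it in Section~\ref{sec:weak}, and Theorem~\ref{th:lock} is proved in Section~\ref{sec:lock}.

\section{The model with a given input}\label{sec:given}

Until Section~\ref{sec:lock}, $c$ and $C$ are positive constants which depend only on $L$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\R)$, and $\langle\nu\rangle:=(1+\nu^2)^{1/2}$. The $W^{k,\infty}$ norm is the largest of the sup norms of the derivatives of order at most $k$.

An \emph{input} is a function $\mu$ on $\R$ with $\delta:=\|\mu\|_{W^{2,\infty}}\le\delta_0$. It replaces $\eps m$ in \eqref{eq:surv}. The number $\delta_0=\delta_0(L)>0$ will be decreased finitely many times.

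\subsection{The spike time operator}

For $\delta_0$ small, $\Psi(t):=t-\sigma(\mu(t))$ is increasing, its inverse $\Phi$ satisfies $\|\Phi-\mathrm{id}\|_{W^{2,\infty}}\le C\delta$, and all interspike intervals exceed $3/2$. We define
$$
Y(\eta):=\inf\{y\ge0;\ \HH(y)\ge\eta\},\qquad\eta>0.
$$
By \eqref{hyp:h}, this function is nondecreasing and concave, and $Y(\eta)\le L(1+\eta)$. Under $e^{-\eta}\dd\eta$ it has the law of the waiting time $Y$.

Consider a neuron which fires at time $t'$, and put $v:=t'+\omega$. At time $t$ the argument of $h$ is $y=\Psi(t)-v$. Changing variables from $t$ to $y$ and then to $\eta=\HH(y)$ in \eqref{eq:surv}, we see that the next spike occurs at time $\Phi(v+Y(\eta))$, where $\eta$ has the probability density
\begin{gather*}
W_\eta(v):=\beta_\eta(v)\exp\Big(-\int_0^\eta\beta_{\eta'}(v)\,\dd\eta'\Big),\\
\beta_\eta(v):=\gamma\big(Y(\eta),\mu(\Phi(v+Y(\eta)))\big)\,\Phi'(v+Y(\eta)).
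\end{gather*}
This remains true if $h$ is infinite beyond some $y_*$, since $Y(\eta)=y_*$ for $\eta>\HH(y_*)$. The operator which maps a density of spikes to the density of the following spikes is therefore $P_\omega=ZQS_\omega$, where
$$
S_\omega f:=f(\cdot-\omega),\qquad Qf:=\int_0^\infty S_{Y(\eta)}(W_\eta f)\,\dd\eta,\qquad Zf:=\Psi'\,f\circ\Psi.
$$
The three factors preserve positivity and mass. Neither $Q$ nor $Z$ depends on $\omega$.

\begin{lemma}\label{lem:W}
For $\delta_0$ small, there hold $|\beta_\eta-1|\le1/10$ and
\begin{equation}\label{eq:W}
\|W_\eta-e^{-\eta}\|_{W^{1,\infty}}\le C\delta\,e^{-4\eta/5}.
\end{equation}
The function $d:=P_\omega1-1$ does not depend on $\omega$, and $\|d\|_\infty\le C\delta$. If $\mu=\bar\mu+u$ with $\bar\mu$ constant and $u$ compactly supported, then $d=D'$ with $D\in W^{1,1}(\R)$ and $\|D\|_{H^2}\le C\|u\|_{H^2}$.
\end{lemma}

\begin{proof}
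Assumption \eqref{hyp:s} gives $\|\beta_\eta-1\|_{W^{1,\infty}}\le C\delta$. The left side of \eqref{eq:W} is then at most $C\delta(1+\eta)e^{-9\eta/10}$. This proves \eqref{eq:W}, and the bound on $d=ZQ1-1$ follows.

Let bars denote the quantities associated with the constant input $\bar\mu$. We have $\|\beta_\eta-\bar\beta_\eta\|_{H^1}\le C\|u\|_{H^2}$, and hence $\|W_\eta-\bar W_\eta\|_{H^1}\le Ce^{-4\eta/5}\|u\|_{H^2}$. Set
$$
D_1:=\int_0^\infty\!\!\int_0^{Y(\eta)}S_y(W_\eta-\bar W_\eta)\,\dd y\,\dd\eta.
$$
Since $\int W_\eta\,\dd\eta=\int\bar W_\eta\,\dd\eta=1$, we have $D_1'=1-Q1$, and $\|D_1\|_{H^2}\le C\|u\|_{H^2}$. The function $D:=\sigma(\bar\mu)-\sigma(\mu)-D_1\circ\Psi$ satisfies $D'=d$ and the announced bound. The same computation with $L^1$ norms shows that $D\in W^{1,1}$.
\end{proof}

From now on we put $\alpha:=1/(6L)$.

\begin{lemma}\label{lem:first}
For admissible data there is $K\ge1$ such that, for every input with $\mu(0)=\eps m(0)$ and every $\omega\in J$, the time of the first spike has a density $p^0_\omega(t)\le Ke^{-3\alpha t}$ on $\R_+$.
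\end{lemma}

\begin{proof}
The initial value $y_0$ of $y$ is at least $-L-1$, and $y-y_0=\Psi(t)-\Psi(0)\ge t-1$. If $h$ is bounded, the rate is bounded, and by \eqref{hyp:h} the probability of no spike before $t$ is at most $Ce^{-9t/(10L)}$. Under \eqref{hyp:f0}, the joint density of $y_0$ and of the level $\eta>\HH(y_0)$ of the first spike is at most
$$
2K_0\,e^{-\HH(y_0)/2}\,e^{-9(\eta-\HH(y_0))/10}\le2K_0\,e^{-\eta/2}.
$$
So $z=Y(\eta)-y_0$ has a density bounded by $2K_0\int e^{-\eta/2}\one_{Y(\eta)\ge z-L-1}\,\dd\eta\le CK_0e^{-z/(2L)}$. It remains to substitute $z=\Psi(t)-\Psi(0)$.
\end{proof}

\subsection{The stationary problem and the existence of solutions}

\begin{proof}[Proof of Proposition~\ref{prop:SS}]
For a constant input $\bar\mu$, the only stationary law of the age of a neuron is $r_\omega\exp(-\int_0^xa(x'-\omega,\bar\mu)\dd x')\,\dd x$, where
\begin{equation}\label{eq:r}
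r_\omega=r_\omega(\bar\mu):=\Big(\omega+\sigma(\bar\mu)+\int_0^\infty Y(\eta)\bar W_\eta\,\dd\eta\Big)^{-1}\in[c,1].
\end{equation}
This rate is $C$-Lipschitz in $\bar\mu$. The equation $M=\int r_\omega(\eps M)g(\dd\omega)$ thus has a unique solution $M_\eps\in[0,1]$ when $\eps$ is small. (Throughout, solutions and steady states are sought in the range where $\eps m$ is an input, since \eqref{hyp:s} says nothing about large values of $\mu$.)

A neuron fires at most once per unit of time, so $p$ has mass at most $2$ on every interval $[t,t+1)$. Since $\sum_k\sup_{[k,k+1]}|b^{(j)}|\le\|b^{(j)}\|_{L^1}+\|b^{(j+1)}\|_{L^1}$, we obtain $b*p\in C^2(\R)$ and
\begin{equation}\label{eq:m}
\|b*p\|_{W^{2,\infty}}\le2L.
\end{equation}
We take $2L\eps_0<\delta_0$, so that a solution never leaves the range of inputs. Consider the functions $m$ with $\|m\|_{W^{2,\infty}}\le2L$ which take on $\R_-$ the values imposed by the history. They form a compact convex subset of $C^1_{loc}(\R)$, which is preserved by the map $m\mapsto b*p$. This map is continuous, because $\Phi$, $W$ and the law of the first spike depend continuously on $m$. The Schauder--Tychonoff theorem gives a solution.
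\end{proof}

Our results apply to every solution, so we do not discuss uniqueness.

\section{An input-output estimate, uniform in the noise}\label{sec:gain}

Consider an input $\mu=\bar\mu+u$, where $u$ has compact support in $[-1,\infty)$, and set $U:=\|u\|_{H^2}$. Let $(p^0_\omega)_{\omega\in J}$ be a measurable family of probability densities on $\R_+$ such that $p_\omega^0(t)\le Ke^{-3\alpha t}$, with $K\ge1$. With $r_\omega=r_\omega(\bar\mu)$, we define on the whole line
$$
p_\omega:=r_\omega\one_{t<0}+\sum_{k\ge0}P_\omega^kp^0_\omega,\qquad q_\omega:=p_\omega-r_\omega.
$$
The sum is locally finite, and $p_\omega$ has mass at most $2$ on every unit interval.

\begin{theorem}\label{th:gain}
For every real $\varphi\in\A$ supported in $J$, there holds
\begin{equation}\label{eq:gain1}
\Big\|\int\varphi(\omega)\,q_\omega\,\dd\omega\Big\|_{H^{-1/2}}\le C\|\varphi\|_\A\,(U+K).
\end{equation}
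Moreover, for every $\omega\in J$,
\begin{equation}\label{eq:gain2}
V\|q_\omega\|_{H^{-1/2}}\le C(U+K).
\end{equation}
\end{theorem}

\subsection{Preliminary reductions}

We may assume that $h$ is bounded. Indeed, $h_n:=\min(h,n)$ satisfies \eqref{hyp:h}, and the associated functions $Y_n$ decrease to $Y$. By dominated convergence $W$, $r_\omega$ and $V$ converge, and $P_\omega$ converges strongly in $L^1$. Hence $q_\omega$ converges in $L^1_{loc}$, with local bounds which are uniform in $\omega$. Both estimates pass to the limit by weak lower semicontinuity.

For bounded $h$ and large times, $p_\omega$ is the boundary flux of an autonomous conservative renewal equation, fed by the exponentially decaying source $p_\omega^0$ of total mass $1$. Its rate is bounded above, and is bounded below for $x\ge2L+1$. Doeblin's argument (see for instance \cite{CY}) and Duhamel's formula show that $q_\omega$ is bounded and decays exponentially, uniformly in $\omega$. The constants depend on $h$, $u$ and $K$. We use this fact only to know that all the quantities below are finite.

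We also need a bound which does not depend on $h$. Since interspike intervals exceed $1$, we have $P_\omega e^{\alpha t}\le(1+d)e^{\alpha(t-1)}\le e^{-\alpha/2}e^{\alpha t}$ for $\delta_0$ small. Summing the series, we get
\begin{equation}\label{eq:growth}
|q_\omega(t)|\le CKe^{\alpha|t|}.
\end{equation}

Next, we have $p_\omega=P_\omega p_\omega+s_\omega$, where
$$
s_\omega:=p^0_\omega+r_\omega(\one_{t<0}-P_\omega\one_{t<0}).
$$
For $t<0$ this is $-r_\omega d$, which vanishes for $t<-1$. For $t>0$, the bounds on $W$ and $Y$ give $P_\omega\one_{t<0}\le Ce^{-3\alpha t}$. Furthermore, the function $r_\omega\int_{-\infty}^{\min(t,0)}\Sv_\omega(t|t')\dd t'$ equals $1$ for $t<-1$, tends to $0$ at $+\infty$, and has derivative $s_\omega-p_\omega^0$. Thus $\int s_\omega=0$, and $s_\omega=\Sigma_\omega'$ with
\begin{equation}\label{eq:source}
|s_\omega(t)|+|\Sigma_\omega(t)|\le CKe^{-3\alpha|t|}.
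\end{equation}
Together with Lemma~\ref{lem:W}, this gives the equation
\begin{equation}\label{eq:q}
q_\omega=P_\omega q_\omega+\partial_tE_\omega,\qquad E_\omega:=r_\omega D+\Sigma_\omega,\qquad\|E_\omega\|_{H^1}\le C(U+K).
\end{equation}

\subsection{The noise norm and the crossings due to the noise}

Let $y_1:=Y(1)\le2L$. The image under $Y$ of the Lebesgue measure on $(0,1)$ has the density $h\one_{(0,y_1)}$, which is nondecreasing on $(0,y_1)$. It is therefore a mixture of uniform laws: there is a probability measure $\Pi$ on $(0,2L]$ such that
\begin{equation}\label{eq:mix}
h(y)\one_{0<y<y_1}=\int\ell^{-1}\one_{y_1-\ell<y<y_1}\,\Pi(\dd\ell)\quad\hbox{a.e.}
\end{equation}
We define
$$
n_\ell(\nu):=\min\big(\ell^2\langle\nu\rangle,\langle\nu\rangle^{-1}\big),\qquad\NN:=\int n_\ell\,\Pi(\dd\ell),\qquad\|f\|_\NN^2:=\int\NN|\hat f|^2\,\dd\nu.
$$

Let $\chi\ge0$ be a nondecreasing function on $\R_+$ with $\chi(k\ell)\le k^2\chi(\ell)$ for $k\ge1$. We claim that
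\begin{equation}\label{eq:chi}
\int_0^\infty\chi(|Y(\eta)-y_1|)\,e^{-\eta/2}\,\dd\eta\le C\int\chi\,\dd\Pi.
\end{equation}
The part $\eta<1$ follows from \eqref{eq:mix}. For $\eta>1$ and $\eta'<1/2$, concavity gives $Y(\eta)-y_1\le2\eta\,(y_1-Y(\eta'))$. Averaging in $\eta'$, we get $\chi(Y(\eta)-y_1)\le8\eta^2\int\chi\,\dd\Pi$, which proves the claim. It applies to $\chi(\ell)=n_\ell(\nu)$ and to $\chi(\ell)=\ell^2$. With $V_\Pi:=\int\ell^2\,\Pi(\dd\ell)$, the second choice and the definition of $n_\ell$ give
\begin{equation}\label{eq:NV}
cV\le V_\Pi\le C,\qquad c\,V_\Pi\langle\nu\rangle^{-1}\le\NN(\nu)\le V_\Pi\langle\nu\rangle.
\end{equation}

\begin{lemma}\label{lem:cross}
For $f_1,f_2\in L^1\cap L^2$, the form $\CC(f_1,f_2):=\Omega(Qf_1,Qf_2)-\Omega(f_1,f_2)$ satisfies
$$
|\CC(f_1,f_2)|\le C\|f_1\|_\NN\|f_2\|_\NN.
$$
\end{lemma}

\begin{proof}
We insert $\int W_\eta\,\dd\eta=1$ twice in $\Omega(f_1,f_2)$, and we group the pairs $(\eta,\eta')$ and $(\eta',\eta)$. This gives $\CC(f_1,f_2)=\iint_{\eta>\eta'}\langle f_1,\TT f_2\rangle\,\dd\eta\,\dd\eta'$, where
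$$
\TT f(v):=W_\eta(v)\int_v^{v+\ell}W_{\eta'}f-W_{\eta'}(v)\int_{v-\ell}^vW_\eta f,\qquad\ell:=Y(\eta)-Y(\eta').
$$
The operator $\TT$ is skew-adjoint on $L^2$. Set $w:=\|W_\eta\|_{W^{1,\infty}}\|W_{\eta'}\|_{W^{1,\infty}}$. Each of the two terms of $\TT f$ differs from $\ell W_\eta W_{\eta'}f$ by at most $Cw\ell^2\|f\|_{H^1}$ in $L^2$. Moreover, $W^{1,\infty}$ functions act by multiplication on $H^{-1}$, and convolution with $\one_{(0,\ell)}$ maps $H^{-1}$ into $L^2$ with norm at most $C(1+\ell)$. Hence
$$
\|\TT f\|\le Cw\ell^2\|f\|_{H^1},\qquad\|\TT f\|\le Cw(1+\ell)\|f\|_{H^{-1}}.
$$
Splitting $f$ at $\ell\langle\nu\rangle=1$, we obtain $\TT^*\TT\le\big(Cw(1+\ell)\,n_\ell(-i\partial)\big)^2$. The square root is operator monotone, so $|\TT|\le Cw(1+\ell)\,n_\ell(-i\partial)$. As $\TT$ is normal,
$$
|\langle f_1,\TT f_2\rangle|\le\prod_{i=1,2}\big\||\TT|^{1/2}f_i\big\|\le Cw(1+\ell)\prod_{i=1,2}\Big(\int n_\ell|\hat f_i|^2\Big)^{1/2}.
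$$
By \eqref{eq:W}, $w(1+\ell)\le Ce^{-(\eta+\eta')/2}$. Also $n_\ell\le4n_{|Y(\eta)-y_1|}+4n_{|Y(\eta')-y_1|}$. We conclude by the Cauchy--Schwarz inequality in $(\eta,\eta')$ and \eqref{eq:chi}.
\end{proof}

\subsection{The entropy dissipation}

In this subsection $\omega$ is fixed and omitted, and $\Lambda(z):=z\log(z/r)-z+r$. We show that the entropy dissipation controls $\|q\|_\NN$. The lowest frequencies have to be treated separately. We choose $\nu_0=\nu_0(L)\in(0,1)$ such that $|1-\E e^{i\nu(\omega+Y)}|\ge|\nu|$ for $|\nu|\le\nu_0$. This is possible because $\E(\omega+Y)\ge2$ and $\E(\omega+Y)^2\le C$.

\begin{lemma}\label{lem:low}
There holds
$$
\int_{|\nu|\le\nu_0}|\hat q|^2\le C(U+K)^2+C\int_{|\nu|>\nu_0}\langle\nu\rangle^{-2}|\hat q|^2.
$$
\end{lemma}

\begin{proof}
Let $P_\circ$ be the operator $P$ for the input $\mu=0$. Given $\psi_0$ with $\hat\psi_0\in C_c^\infty(\{0<|\nu|<\nu_0\})$, the choice of $\nu_0$ provides a Schwartz function $\psi$ with $(I-P_\circ^*)\psi=\psi_0$ and $\|\psi'\|_{H^1}\le C\|\psi_0\|$. The value of $(P^*-P_\circ^*)\psi$ at the point $v-\omega$ is
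$$
\int(W_\eta(v)-e^{-\eta})\big[\psi(v+Y(\eta))-\psi(v)\big]\dd\eta+\int W_\eta(v)\,(\psi\circ\Phi-\psi)(v+Y(\eta))\,\dd\eta.
$$
By \eqref{eq:W} and the bound on $\Phi-\mathrm{id}$, its $H^1$ norm is at most $C\delta\|\psi'\|_{H^1}$. Equation \eqref{eq:q} then gives
$$
|\langle q,\psi_0\rangle|=\big|-\langle E,\psi'\rangle+\langle q,(P^*-P_\circ^*)\psi\rangle\big|\le C\big(U+K+\delta\|q\|_{H^{-1}}\big)\|\psi_0\|.
$$
We take the supremum over $\psi_0$. For $\delta_0$ small, the low frequency part of $\|q\|_{H^{-1}}$ is absorbed by the left side.
\end{proof}

We write $p_{[\lambda]}(t):=\lambda^{-1}\int_t^{t+\lambda}p$ and $\nabla_\lambda f:=f(\cdot+\lambda)-f$. The next lemma is where we use that $p\ge0$ and that $p$ has mass at most $2$ on unit intervals.

\begin{lemma}\label{lem:HLS}
For $0<\ell\le2L$, there holds
$$
\int_{|\nu|>\nu_0}n_\ell|\hat q|^2\le C\JJ_\ell,\qquad\JJ_\ell:=\int\Lambda(p)-\int\Lambda(p_{[\ell]}).
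$$
\end{lemma}

\begin{proof}
{\sl Step 1. High frequencies.} The function $p_{[2\lambda]}$ is the mean of $p_{[\lambda]}$ and $p_{[\lambda]}(\cdot+\lambda)$. Since $\Lambda''(z)=1/z$, we have
$$
\int\Lambda(p_{[\lambda]})-\int\Lambda(p_{[2\lambda]})\ge\frac1{16}I_\lambda,\qquad I_\lambda:=\int\frac{(\nabla_\lambda p_{[\lambda]})^2}{p_{[2\lambda]}}.
$$
We sum over $\lambda_j:=2^{-j}\ell$, $j\ge1$, and use Jensen's inequality $\int\Lambda(p_{[\lambda]})\le\int\Lambda(p)$ to get
\begin{equation}\label{eq:sumI}
\sum_{j\ge1}I_{\lambda_j}\le16\,\JJ_\ell.
\end{equation}
The mass bound gives $p_{[2\lambda_j]}\le C/\lambda_j$. Therefore $\sum_j\lambda_j\|\nabla_{\lambda_j}p_{[\lambda_j]}\|^2\le C\JJ_\ell$. The symbol of $p\mapsto\nabla_\lambda p_{[\lambda]}$ has modulus $4\sin^2(\lambda\nu/2)/|\lambda\nu|$. For each $|\nu|\ge1/\ell$ there is $j\ge1$ with $1/2\le\lambda_j|\nu|<1$. We deduce
$$
\int_{|\nu|\ge1/\ell}|\nu|^{-1}|\hat q|^2\le C\JJ_\ell.
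$$

\step{Step 2. A bound on the Fisher information.} Let $\lambda:=\ell/2$, $\zeta(t):=e^{-|t|/\lambda}/(2\lambda)$ and $f:=\zeta_{[\lambda]}*p_{[\lambda]}>0$. Then $f'=\lambda^{-1}\zeta*\nabla_\lambda p_{[\lambda]}$. As $\zeta$ varies by a factor at most $e$ on intervals of length $\lambda$, we also have $\zeta*p_{[2\lambda]}\le ef$. The Cauchy--Schwarz inequality and \eqref{eq:sumI} yield
$$
\int\frac{(f')^2}f\le e\lambda^{-2}I_\lambda\le C\ell^{-2}\JJ_\ell.
$$

\step{Step 3. Intermediate frequencies.} The function $f$ also has mass at most $2$ on unit intervals. Set $w:=\sqrt f$ and $X_k:=\|w'\|_{L^2(k,k+2)}$ for $k\in\Z$. Then $w^2\le2+4X_k$ on $(k,k+2)$, and $\|\nabla_zw\|^2_{L^2(k,k+1)}\le\min(z^2X_k^2,4)$ for $0<z<1$. Consequently
$$
\int_0^1\|\nabla_zf\|_{L^2(k,k+1)}^2\frac{\dd z}{z^2}\le4(2+4X_k)\min(X_k^2,4X_k)\le CX_k^2.
$$
We sum over $k$ and apply Plancherel's theorem. We have $\int_0^1\sin^2(z\nu/2)z^{-2}\dd z\ge c\langle\nu\rangle$ for $|\nu|>\nu_0$, and the symbol of $p\mapsto f$ has modulus at least $1/2$ for $|\nu|\le1/\ell$. Hence
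$$
\int_{\nu_0<|\nu|\le1/\ell}\ell^2\langle\nu\rangle|\hat q|^2\le C\ell^2\int\frac{(f')^2}f\le C\JJ_\ell.
$$
Together with Step 1, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:ent}
The function $G:=\log(1+d)$ does not depend on $\omega$ and satisfies $\|G\|_{H^1}\le CU$. There is $C_1=C_1(L)>0$ such that
$$
\|q_\omega\|_\NN^2\le C_1\langle q_\omega,G\rangle+C(U+K)^2,\qquad\forall\,\omega\in J.
$$
\end{lemma}

\begin{proof}
The bound on $G$ comes from Lemma~\ref{lem:W}. With $\tilde p:=S_\omega p$, we introduce the entropy dissipation
$$
\JJ:=\int\Big[Q(\Lambda(\tilde p))-Q1\;\Lambda\Big(\frac{Q\tilde p}{Q1}\Big)\Big]\dd\tau.
$$

\step{Step 1. Lower bound.} The integrand at the point $\tau$ equals
$$
\inf_{z>0}\int_0^\infty\Big[W_\eta\cdot\Big(\tilde p\log\frac{\tilde p}z-\tilde p+z\Big)\Big](\tau-Y(\eta))\,\dd\eta.
$$
The function in parentheses is nonnegative, and $W_\eta\ge c$ for $\eta\le1$. We keep only $\eta\le1$, use \eqref{eq:mix}, and move the infimum inside the integral in $\ell$. For a uniform law, the infimum is the mean of $\Lambda(\tilde p)$ on an interval minus $\Lambda$ of the mean of $\tilde p$. Integrating in $\tau$, we obtain $\JJ\ge c\int\JJ_\ell\,\Pi(\dd\ell)$. By Lemma~\ref{lem:HLS}, $\int_{|\nu|>\nu_0}\NN|\hat q|^2\le C\JJ$. Multiplying the inequality of Lemma~\ref{lem:low} by $V_\Pi$ and using \eqref{eq:NV}, we arrive at
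$$
\|q\|_\NN^2\le C_1\JJ+C(U+K)^2.
$$

\step{Step 2. Upper bound.} We use that $Q$ preserves mass, and change variables by $\tau=\Psi(t)$ in the second term of $\JJ$. Since $Pp=p-s=r+q-s$,
\begin{align*}
\JJ&=\int\Lambda(p)-\int(1+d)\,\Lambda\Big(\frac{Pp}{1+d}\Big)\\
&=\int\big[\Lambda(p)-\Lambda(p-s)\big]+\langle q-s,G\rangle+r\int(G-d).
\end{align*}
The last term is nonpositive, and $|\langle s,G\rangle|\le CKU$. Where $s\ge0$ or $p\ge r/2$, convexity gives $\Lambda(p)-\Lambda(p-s)\le s\log(p/r)\le C|s||q|$. Elsewhere the difference is $\int_p^{p+|s|}\log(r/z)\,\dd z\le C|s|^{1/2}$. By \eqref{eq:growth} and \eqref{eq:source}, the first integral is at most $CK^2$. Thus $\JJ\le\langle q,G\rangle+C(U+K)^2$.
\end{proof}

\subsection{The crossings due to the heterogeneity}

\begin{proof}[Proof of Theorem~\ref{th:gain}]
By \eqref{eq:NV} and Lemma~\ref{lem:ent},
$$
V\|q_\omega\|^2_{H^{-1/2}}\le CU\|q_\omega\|_{H^{-1/2}}+C(U+K)^2.
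$$
Since $V\le C$, this proves \eqref{eq:gain2}. For \eqref{eq:gain1}, let $\A_1$ be the set of real functions $\varphi$ supported in $J$ with $\|\varphi\|_\A\le1$, and define
$$
X:=\sup_{\varphi\in\A_1}\Big\|\int\varphi\,q_\omega\,\dd\omega\Big\|_{H^{-1/2}}<\infty,\qquad\DD(\varphi):=\int_0^1\Big\|\int\varphi\,S_{\theta\omega}q_\omega\,\dd\omega\Big\|^2\dd\theta.
$$
The functions $\omega\mapsto\omega$ and $\omega\mapsto r_\omega$ coincide on $J$ with elements of $\A$ of norm at most $C$, by \eqref{eq:r}.

\step{Step 1. A trace inequality.} Fix $\nu$ and let $R_\varphi(\theta):=\int\varphi\,e^{-i\theta\nu\omega}\hat q_\omega(\nu)\,\dd\omega$. Then $R_\varphi'=-i\nu R_{\omega\varphi}$, so that
$$
|R_\varphi(0)|^2\le\int_0^1\big(|R_\varphi|^2+2|R_\varphi||R_\varphi'|\big)\le2\langle\nu\rangle\int_0^1\big(|R_\varphi|^2+|R_{\omega\varphi}|^2\big).
$$
Dividing by $\langle\nu\rangle$ and integrating in $\nu$, we find
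\begin{equation}\label{eq:trace}
X^2\le C\sup_{\varphi\in\A_1}\DD(\varphi).
\end{equation}

\step{Step 2. The crossing identity.} The form \eqref{def:Om} is antisymmetric. It is invariant under $Z$, because $\Psi$ is increasing. It also satisfies $\Omega(f,\partial_tE)=\langle f,E\rangle$ for $E\in W^{1,1}$, and
$$
\Omega(S_\omega f_1,S_{\omega'}f_2)-\Omega(f_1,f_2)=(\omega-\omega')\int_0^1\langle S_{\theta\omega}f_1,S_{\theta\omega'}f_2\rangle\,\dd\theta.
$$
We compute $\Omega(P_\omega q_\omega,P_{\omega'}q_{\omega'})$ in two ways, first from $P_\omega=ZQS_\omega$ and then from \eqref{eq:q}. The term $\Omega(q_\omega,q_{\omega'})$ cancels, and there remains
\begin{multline}\label{eq:id}
(\omega-\omega')\int_0^1\langle S_{\theta\omega}q_\omega,S_{\theta\omega'}q_{\omega'}\rangle\,\dd\theta\\
=-\CC(S_\omega q_\omega,S_{\omega'}q_{\omega'})-\langle q_\omega,E_{\omega'}\rangle+\langle E_\omega,q_{\omega'}\rangle+\langle\partial_tE_\omega,E_{\omega'}\rangle.
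\end{multline}

\step{Step 3. Conclusion.} Let $k_\kappa(x):=x/(x^2+\kappa^2)$, $\kappa>0$. Its Fourier transform is bounded by $\pi$. Convolution with $k_\kappa$ therefore has norm at most $\pi$ for the norm of $\A$, and also on $L^2$ functions with values in any Hilbert space. We take $\varphi\in\A_1$, multiply \eqref{eq:id} by $\varphi(\omega)\varphi(\omega')k_\kappa(\omega-\omega')$ and integrate. By dominated convergence, the left side tends to $\DD(\varphi)$ as $\kappa\to0$. We bound the right side uniformly in $\kappa$.

The norm $\|\cdot\|_\NN$ is Hilbertian and invariant under translations. By Lemmas~\ref{lem:cross} and~\ref{lem:ent}, and since $\varphi^2\in\A_1$, the first term contributes at most
$$
C\int\varphi^2\|q_\omega\|_\NN^2\,\dd\omega\le C\Big|\Big\langle\int\varphi^2q_\omega\,\dd\omega,G\Big\rangle\Big|+C(U+K)^2\le CXU+C(U+K)^2.
$$
The second and third terms have equal contributions. The part $r_{\omega'}D$ of $E_{\omega'}$ gives
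$$
\Big|\Big\langle\int\varphi\,\big(k_\kappa*(r\varphi)\big)\,q_\omega\,\dd\omega,D\Big\rangle\Big|\le CXU,
$$
because $\varphi\,(k_\kappa*(r\varphi))\in C\A_1$. For the part $\Sigma_{\omega'}$ we write $\langle q_\omega,\Sigma_{\omega'}\rangle=\langle e^{-2\alpha|t|}q_\omega,e^{2\alpha|t|}\Sigma_{\omega'}\rangle$. The $L^2$ bound on the convolution, \eqref{eq:growth} and \eqref{eq:source} show that it contributes at most $CK^2$. In the same way, the last term contributes at most $C(U+K)^2$.

With \eqref{eq:trace}, we have proved $X^2\le CXU+C(U+K)^2$, which is \eqref{eq:gain1}.
\end{proof}

\section{Weak connectivity regime - nonlinear relaxation}\label{sec:weak}

\begin{proof}[Proof of Theorem~\ref{th:MR}]
Since $V\le C$ and $\Delta\le L$, the connectivity is as small as we wish when $c_0$ is small. We write $M=M_\eps$ and $\bar\mu=\eps M$, so that $\int r_\omega\,g(\dd\omega)=M$.

\step{Step 1. The activity.} For $R>1$, let $\chi_R$ be a cutoff function equal to $1$ on $[0,R]$, supported in $[-1,R+1]$ and bounded in $W^{2,\infty}$ independently of $R$. Set $u:=\eps\chi_R(m-M)$ and $X_R:=\|m-M\|_{H^2(0,R)}$. By \eqref{eq:m}, $\bar\mu+u$ is an input and $U\le C\eps(X_R+1)$.

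Let $p_\omega^0$ be the first spike densities for this input and the initial ages $f_0$. Lemma~\ref{lem:first} bounds them with a constant $K$ independent of $R$. Let $q^R_\omega$ be the corresponding functions of Section~\ref{sec:gain}. By causality, $r_\omega+q_\omega^R$ coincides on $[0,R]$ with the true discharge rate $p_\omega$. Thus, on $[0,R]$,
$$
m-M=b*\int q_\omega^R\,g(\dd\omega)+b*\big((p-M)\one_{t<0}\big).
$$
The last term and its first two derivatives are bounded by $C\sum_{j\le3}\int_t^\infty|b^{(j)}|$. By \eqref{hyp:b}, its $H^2(\R_+)$ norm is at most $C$. Since $|\hat b|\le C\langle\nu\rangle^{-3}$, convolution with $b$ maps $H^{-1/2}$ into $H^2$. We apply \eqref{eq:gain1} with $\varphi=g$ if $\Delta\ge V$, and \eqref{eq:gain2} otherwise. In both cases
$$
X_R\le C+\frac C{V+\Delta}\big(\eps X_R+K\big).
$$
If $Cc_0\le1/2$, then $X_R$ is bounded independently of $R$. Hence $m-M\in H^2(\R_+)$, and in particular $m\to M$ and $m'\to0$.

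\step{Step 2. The density.} Now $U$ is bounded independently of $R$. Let $\psi\in C_c^\infty(\R)$. We apply \eqref{eq:gain1} with $\varphi=\psi g$, or else \eqref{eq:gain2}, and let $R\to\infty$. This shows that $\one_{t>0}\int\psi\,(p_\omega-r_\omega)\,g(\dd\omega)$ belongs to $H^{-1/2}$, so its translates tend to $0$ as distributions. The nonnegative measures $p_\omega(t-x)\,g(\dd\omega)\,\dd x$ have locally bounded mass, and therefore converge vaguely to $r_\omega\,g(\dd\omega)\,\dd x$ as $t\to\infty$.

For $x<t$ we have $f(t,\omega,x)=p_\omega(t-x)\Sv_\omega(t|t-x)$, while the mass of $\{x\ge t\}$ tends to $0$ by Lemma~\ref{lem:first}. The factor $\Sv_\omega(t|t-x)$ is at most $Ce^{-cx}$. By Step 1, it converges to $F_\eps(\omega,x)/r_\omega$. The convergence is locally uniform outside the line $x=\omega+\sigma(\bar\mu)+y_*$, where $y_*\le\infty$ is the point beyond which $h$ is infinite. This line is negligible for $g(\dd\omega)\,\dd x$, and the narrow convergence follows.
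\end{proof}

\section{Beyond the weak connectivity regime - persistence of synchrony}\label{sec:lock}

In this section we make the assumptions of Theorem~\ref{th:lock}. Constants may also depend on $T$, $b$ and $\sigma'(0)$. We denote by $o(1)$ a quantity which tends to $0$ with $\eps+c_1$, uniformly in time and in the other parameters, for fixed $\rho$.

\subsection{A neuron driven by volleys}

To any function $m$ with $\|m\|_{W^{2,\infty}}\le2L$ we associate the reference times
\begin{equation}\label{eq:tn}
t_n:=-1+nT\quad(n\le0),\qquad t_{n+1}:=t_n+T+\eps\sigma'(0)m(t_n)\quad(n\ge0),
\end{equation}
and the function $m^*:=\sum_{n\in\Z}b(\cdot-t_n)$. The intervals $J_n:=[t_{n-1}+1,t_n+1)$, $n\ge1$, form a partition of $\R_+$. By \eqref{hyp:b}, the series defining $m^*$ and its derivative have uniformly small tails. As $t_{n+1}-t_n=T+O(\eps)$, we get
\begin{equation}\label{eq:mstar}
\|m^*(t_n+\cdot)-B\|_{W^{1,\infty}(-2T,2T)}=o(1).
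\end{equation}

\begin{lemma}\label{lem:lock}
There is $\kappa_0\in(0,1)$ such that, for every small $\rho>0$, the following holds when $\eps$ and $c_1$ are small enough. Assume $\|m-m^*\|_{W^{1,\infty}}\le\kappa_0$ and $V\le c_1\eps$. Consider a neuron with input $\eps m$ and with $|\omega+\bar Y-T|\le\sqrt{c_1}\,\eps$, which fires within $c_1$ of $t_0$. Then for each $n\ge1$, with probability at least $1-\rho$, it fires exactly once in $J_n$, and does so within $3\rho$ of $t_n$.
\end{lemma}

It is essential that $\kappa_0$ does not depend on $\rho$. This is why the reference times are driven by $m$ itself.

\begin{proof}
{\sl Step 1. The spike chain.} Let $\tau_0<\tau_1<\dots$ be the images under $\Psi$ of the spike times. By Section~\ref{sec:given}, they form a Markov chain with
$$
\tau_{k+1}=\FF(\tau_k)+\zeta_{k+1},\qquad\FF(\tau):=\Phi(\tau)+\omega+\int Y(\eta)W_\eta(\Phi(\tau)+\omega)\,\dd\eta,
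$$
where the $\zeta_k$ are martingale increments. By \eqref{eq:W}, the function $\eta\mapsto\|e^\eta W_\eta-1\|_{W^{1,\infty}}$ is $O(\eps)$ in $L^4(e^{-\eta}\dd\eta)$. H\"older's inequality and the fourth moment assumption have two consequences. First, the conditional variance of $\zeta_k$ lies in $[V/2,2V]$, and its conditional third absolute moment is at most $CV^{3/2}$. Second, $\int Y(\eta)W_\eta\,\dd\eta=\bar Y+O(\eps\sqrt V)$ in $W^{1,\infty}$.

We also have $\Phi=\mathrm{id}+\eps\sigma'(0)m+O(\eps^2)$ in $W^{1,\infty}$. Using \eqref{eq:tn} and \eqref{eq:mstar}, we may thus write for $n\ge0$
\begin{gather*}
\FF(t_n+x)=t_{n+1}+x+\eps\Gamma_n(x),\\
\Gamma_n(0)=o(1),\qquad\|\Gamma_n-\Gamma\|_{W^{1,\infty}(-2T,2T)}\le C\kappa_0+o(1).
\end{gather*}
Choose $a_0>0$ with $2a_0<\min(x_*,T-x_*)$, such that $\Gamma'>0$ on $I_u:=[x_*-a_0,x_*+a_0]$. Set $I_s:=[x_*-T+a_0/2,x_*-a_0/2]$. The sets $t_n+(I_s\cup I_u)$, $n\ge0$, cover $[\tau_0,\infty)$. By \eqref{hyp:lock}, we can fix $\kappa_0$ and $c_2>0$ such that
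\begin{equation}\label{eq:hyp}
\Gamma_n'\ge c_2\ \hbox{ on }I_u,\qquad-C\le\frac{\Gamma_n(x)-\Gamma_n(0)}x\le-c_2\ \hbox{ if }\ \mathrm{dist}(x,I_s)\le\frac{a_0}4.
\end{equation}
We assume $\rho<\min(a_0,1)/10$.

\step{Step 2. Attraction to the volley.} Suppose that $\tau_j=t_n+x_0$ with $x_0\in I_s$. Suppose also that $Z_k:=\zeta_{j+1}+\dots+\zeta_{j+k}$ satisfies $|Z_k|\le2\theta\rho$ for $k\le k_0$, where $\theta\in(0,1)$ is a small constant. Put $x_k:=\tau_{j+k}-t_{n+k}$. As long as $\mathrm{dist}(x_k,I_s)\le a_0/4$, \eqref{eq:hyp} gives
$$
x_{k+1}-Z_{k+1}=(1-\eps e_k)(x_k-Z_k)+\eps\big(O(\theta\rho)+o(1)\big),\qquad c_2\le e_k\le C.
$$
We iterate this relation and fix $\theta$ small enough. By induction on $k\le k_0$, we obtain
\begin{equation}\label{eq:attr}
|x_k-\vartheta_kx_0|\le\rho/2\quad\hbox{for some }\ 0\le\vartheta_k\le e^{-c_2\eps k}.
\end{equation}
In particular $|x_k|\le\rho$ when $N_2\le k\le k_0$, where $N_2:=\lceil(c_2\eps)^{-1}\log(2T/\rho)\rceil$. If $V=0$, then \eqref{eq:attr} holds with $j=n=0$ for all $k$, and the lemma is proved. We now assume $V>0$.

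\step{Step 3. Escape from the unstable zone.} Let $N_1:=\lceil C_2\eps^{-1}\log(\eps/V)\rceil$, with $C_2$ a large constant. Note that $VN_1=o(1)$. We claim that if $x_0\in I_u$, then $x_k$ leaves $I_u$ within $N_1$ steps with probability at least $1/2$.

Run two independent copies from $x_0$. Let $z_k$ be their difference, and let $k_*$ be the minimum of $N_1$ and of the first time at which one of them is outside $I_u$. For $k<k_*$ we have $z_{k+1}=\tilde z_k+\xi_{k+1}$, where $\tilde z_k=A_kz_k$ with $1+c_2\eps\le A_k\le2$. Conditionally on the past, $\xi_{k+1}$ is centered, with variance in $[V,4V]$ and third absolute moment at most $CV^{3/2}$. Set
$$
\ell^2:=\frac{12V}{c_2\eps},\qquad\LL(z):=\log(z^2+\ell^2),\qquad\varsigma:=\frac{\tilde z_k^2}{\tilde z_k^2+\ell^2}.
$$
Then $\LL(\tilde z_k)-\LL(z_k)\ge(1-A_k^{-2})\varsigma\ge c_2\eps\varsigma$. Moreover $\frac12\LL''(\tilde z_k)=(1-\varsigma)(1-2\varsigma)\ell^{-2}\ge(1-3\varsigma)\ell^{-2}$ and $|\LL'''|\le C\ell^{-3}$. By Taylor's formula, the conditional expectation of $\LL(z_{k+1})-\LL(z_k)$ is at least
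$$
c_2\eps\varsigma+\frac{V-12V\varsigma}{\ell^2}-\frac{CV^{3/2}}{\ell^3}\ge\frac{c_2\eps}{12}-C\eps^{3/2}\ge\frac{c_2\eps}{24}.
$$
On the other hand, $\E z_{k_*}^2\le C+CVN_1\le C$. Optional stopping and Jensen's inequality give
$$
\frac{c_2\eps}{24}\,\E k_*\le\log\frac C{\ell^2}\le C\log\frac\eps V.
$$
For $C_2$ large, $k_*=N_1$ has probability at most $1/4$. By independence, one copy stays in $I_u$ for $N_1$ steps with probability at most $1/2$.

\step{Step 4. A bound which is uniform in time.} Let $N:=N_1+N_2$. Block $j$ is the interval $[\tau_{jN},\tau_{(j+1)N}]$. We call it \emph{quiet} if $|\zeta_{jN+1}+\dots+\zeta_{jN+k}|\le\theta\rho$ for all $k\le N$. By Doob's inequality, its conditional probability of not being quiet is at most
$$
\varpi:=2NV/(\theta\rho)^2=o(1).
$$
We call $\tau_k$ \emph{locked} if it is within $\rho$ of some $t_n$. Thus $\tau_0$ is locked. A block is \emph{regular} if it is quiet and starts with a locked spike. By \eqref{eq:attr}, the spikes of a regular block follow consecutive reference times within $2\rho$, and its last spike is locked.

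In a quiet block, a neuron which leaves $t_n+I_u$ makes a step of size at most $2\theta\rho+C\eps$ relative to the reference times. It therefore lands in some $t_{n'}+I_s$. By Steps 2 and 3, whatever the past, any block ends with a locked spike with probability at least $1/2-\varpi\ge1/4$.

Let $\Theta_j$ be the time from the start of block $j$ to the first locked end of a block of index at least $j$. The number of blocks involved has a geometric tail, and the length of each block has conditional second moment at most $CN^2$. By Minkowski's inequality, the second moment of $\Theta_j$, given the past before block $j$, is at most $CN^2$.

Fix $n\ge1$. If all the blocks which meet $\Psi(J_n)$ are regular, the event in the lemma occurs, since $|\Psi-\mathrm{id}|\le C\eps$. Otherwise, take such an irregular block, and go back from it to the last block $j$ with a locked start, possibly itself. This block $j$ is not quiet, and it satisfies $\tau_{jN}\le t_n+2$ and $\tau_{jN}+\Theta_j\ge t_{n-1}$. Blocks have length at least $N$, so for each $i\ge0$ at most one of them starts in $t_n+2-[iN,(i+1)N)$. If block $j$ does so, then $\Theta_j\ge(i-1)N$. By the strong Markov property, the probability of failure is at most
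$$
\sum_{i\ge0}\min\big(\varpi,C(1+i)^{-2}\big)\le C\sqrt\varpi,
$$
which is less than $\rho$ for $\eps$ and $c_1$ small.
\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Theorem~\ref{th:lock}]
It is enough to prove the theorem for small $\rho$, with $C\rho$ in place of $\rho$ in the conclusion. We take $c_1\le\rho^2$.

\step{Step 1. The output of the population.} Let $m$ be any function satisfying the assumptions of Lemma~\ref{lem:lock}, and let $p$ be the discharge measure produced by the input $\eps m$ and the given data. By \eqref{hyp:sync} and Markov's inequality, all the neurons but a fraction $c_1+\sqrt{c_1}$ have an initial age $x$ with $|x-1|\le c_1$, and satisfy $|\omega+\bar Y-T|\le\sqrt{c_1}\,\eps$. They are still refractory at time $0$, so they evolve exactly as neurons which fired at time $-x$. The lemma applies to them. Every neuron fires at most $C$ times in $J_n$. Hence, for $n\ge1$,
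\begin{equation}\label{eq:pn}
1-C\rho\le p([t_n-3\rho,t_n+3\rho])\le p(J_n)\le1+C\rho.
\end{equation}
It follows that, for $j=0,1$,
$$
\Big|\int_{J_n}b^{(j)}(t-s)\,p(\dd s)-b^{(j)}(t-t_n)\Big|\le C\rho\sup_{t-J_n}\big(|b^{(j)}|+|b^{(j+1)}|\big).
$$
We sum over $n\ge1$ and use \eqref{hyp:sync} for the history. This gives
\begin{equation}\label{eq:out}
\|b*p-m^*\|_{W^{1,\infty}}\le C_3\rho,
\end{equation}
where $C_3$ does not depend on $\rho$.

\step{Step 2. Bootstrap.} Let now $m$ be the activity of a solution, and $\RR:=m-m^*\in C^2(\R)$. Fix a smooth function $\chi$ which equals $1$ near $0$ and vanishes on $[1,\infty)$. Choose $\kappa_1\in(0,\kappa_0]$ such that $\|(z_0+z_1t)\chi(t)\|_{W^{2,\infty}(\R_+)}\le\kappa_0$ whenever $|z_0|,|z_1|\le\kappa_1$. Take $\rho$ so small that $c_1<\kappa_1$ and $C_3\rho<\kappa_1$.

On $\R_-$ we have $\max(|\RR|,|\RR'|)\le c_1$. Suppose that this quantity reaches $\kappa_1$ at a first time $t_*>0$. Define $\RR^\sharp:=\RR$ on $(-\infty,t_*]$, and
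$$
\RR^\sharp(t):=\big(\RR(t_*)+\RR'(t_*)(t-t_*)\big)\chi(t-t_*),\qquad t>t_*.
$$
Let $m^\sharp:=\RR^\sharp+\sum_nb(\cdot-t_n^\sharp)$, where the $t_n^\sharp$ are the reference times \eqref{eq:tn} of $m^\sharp$. This is a legitimate recursive definition, because $m^\sharp(t_n^\sharp)$ involves only the $t_j^\sharp$ with $j<n$. We have $m^\sharp=m$ on $(-\infty,t_*]$, $\|m^\sharp\|_{W^{2,\infty}}\le2L$ and $\|m^\sharp-(m^\sharp)^*\|_{W^{1,\infty}}\le\kappa_0$. So Step 1 applies to $m^\sharp$. By causality, \eqref{eq:out} gives $\max(|\RR|,|\RR'|)\le C_3\rho<\kappa_1$ on $(-\infty,t_*]$, a contradiction.

Therefore $\|m-m^*\|_{W^{1,\infty}}\le\kappa_0$, and Step 1 applies to $m$ itself. Since $m=b*p$, the theorem follows from \eqref{eq:tn}, \eqref{eq:mstar}, \eqref{eq:pn} and \eqref{eq:out}.
\end{proof}

\end{document}
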